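\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}

\title[Extremals of Borell-Brascamp-Lieb inequalities]{Extremals of the Borell-Brascamp-Lieb inequality on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the equality cases of the Borell-Brascamp-Lieb inequality on every complete Riemannian manifold of dimension $n\ge2$, for all $p\in[-\frac1n,\infty]$ and arbitrary integrable functions. Equality holds exactly when the three functions are distorted copies of one locally Lipschitz function, along a transport whose potential is smooth and solves an overdetermined Hessian equation. If the Ricci curvature is nonnegative or the sectional curvature is nonpositive, this transport is locally a homothety, as in Dubuc's Euclidean theorem. That conclusion fails for some metrics arbitrarily close to the flat one. For the inequality attached to a nonzero lower Ricci bound, with or without a weight, the transport is the identity. In particular, on the sphere and on hyperbolic space the three functions must be proportional. We also prove a quadratic lower bound for the deficit.
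\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Throughout, $(M,w)$ is a smooth, complete, connected Riemannian manifold of dimension $n\ge2$, with distance $d$ and measure $\vol$, and $s\in(0,1)$ is fixed. For $a,b>0$ let
$$\cM_s^p(a,b)=\big((1-s)a^p+sb^p\big)^{1/p},$$
extended by continuity to $p=0,\pm\infty$, and let $\cM_s^p(a,b)=0$ if $ab=0$.

We write $Z_s(A,B)$ for the set of points $\gamma(s)$, where $\gamma:[0,1]\to M$ is a minimizing geodesic with $\gamma(0)\in A$ and $\gamma(1)\in B$. A pair $(x,y)$ is \emph{regular} if $y$ is not in the cut locus of $x$. Regular pairs form an open set of full measure. On this set $Z_s(x,y)$ is a single point $Z(x,y)$, which depends smoothly on $(x,y)$. In terms of the partial differentials $Z_x,Z_y$ of $Z$, the volume distortion coefficients are
$$v_{1-s}(y,x)=(1-s)^{-n}|\det Z_x|,\qquad v_s(x,y)=s^{-n}|\det Z_y|.$$

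Let $p\in[-\frac1n,\infty]$. We call a triple of integrable functions $f,g,h:M\to[0,\infty)$ \emph{admissible} if $\|f\|_1,\|g\|_1>0$ and
\begin{equation}\label{hyp}
h(Z(x,y))\ge\cM_s^p\Big(\frac{f(x)}{v_{1-s}(y,x)},\frac{g(y)}{v_s(x,y)}\Big)\quad\text{for a.e. }(x,y)\in M\times M.
\end{equation}
The inequality of Borell \cite{Bo} and Brascamp and Lieb \cite{BL}, extended to manifolds by Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS}, says that the deficit
$$\delta^p_{M,s}(f,g,h)=\frac{\|h\|_1}{\cM_s^{p/(1+np)}(\|f\|_1,\|g\|_1)}-1$$
is nonnegative. It is customary to require \eqref{hyp} for all pairs, but the weaker form will suffice.

In $\R^n$ the equality cases were found by Dubuc \cite{Du}: the three functions are multiples of homothetic copies of one $p$-concave function. See \cite{ILS} for a parabolic approach to the inequality, and Figalli, van Hintum and Tiba \cite{FHT} for its sharp stability in $\R^n$.

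The study of equality on manifolds was begun by Balogh and Krist\'aly \cite{BK}. For compactly supported functions, they showed that equality is equivalent to almost everywhere identities between $f,g,h$, the optimal transport and its Jacobian. They deduced that equality in the inequality attached to the bound $\Ric\ge(n-1)k$ forces the sectional curvature along the transport geodesics to be $k$. Weighted manifolds are considered by Zhang \cite{Zh}, and the equality cases of the Brunn-Minkowski inequality on manifolds are revisited by Farooqui \cite{Fa}.

On a curved manifold, the identities of \cite{BK} do not say which transport maps occur, or whether extremals have any regularity. On the round sphere, for instance, the conclusion about the curvature holds for every map. Our aim is to answer these questions, and thereby to obtain the Riemannian counterpart of Dubuc's theorem.

\subsection{Main results and consequences}
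Given an admissible triple, put
\begin{equation}\label{masses}
a=\|f\|_1,\quad b=\|g\|_1,\quad q=\frac p{1+np},\quad m=\cM_s^q(a,b),\quad\lambda_*=(1-s)\Big(\frac am\Big)^q,
\end{equation}
where $\lambda_*\in(0,1)$ is defined only for $p>-\frac1n$. Let $\mu_s$ be the displacement interpolant between $(f/a)\vol$ and $(g/b)\vol$, and let $X(z),Y(z)$ be the endpoints of the transport geodesic that is at $z$ at time $s$. Proposition \ref{transport} constructs these objects without moment assumptions. For $\mu_s$-a.e. $z$, the endomorphism $S=Z_x\circ dX$ of $T_zM$ has eigenvalues $\nu_1,\dots,\nu_n\in(0,1)$. Let $\bar\nu$ be their average.

\begin{theorem}\label{deficit}{\bf (Quadratic estimate of the deficit)}
For every $p\in[-\frac1n,\infty]$ and every admissible triple,
$$\log\big(1+\delta^p_{M,s}(f,g,h)\big)\ge2\int\Big[\sum_{i=1}^n(\nu_i-\bar\nu)^2+n\min(1,1+np)(\bar\nu-\lambda_*)^2\Big]d\mu_s,$$
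the second term being absent when $p=-\frac1n$. For $s=\frac12$ the factor $2$ is optimal, for all $n$ and $p$.
\end{theorem}

The bound in \cite[Theorem 1.1]{BK} depends on $S$ only through the number $\det S/\det(I-S)$. Theorem \ref{deficit} controls every eigenvalue, in the spirit of the Euclidean argument in \cite{FMP}. Equality therefore leads to a system of differential equations, which we now describe.

Let $\Omega\subset M$ be open and nonempty, let $\lambda:\Omega\to(0,1)$ be locally constant, and set
$$\kappa_0=\frac\lambda{1-s},\qquad\kappa_1=\frac{1-\lambda}s .$$
For $\theta\in C^\infty(\Omega)$ consider the geodesics $\gamma_z(t)=\exp_z((t-s)\nabla\theta(z))$, $t\in[0,1]$, with endpoints $X(z)=\gamma_z(0)$ and $Y(z)=\gamma_z(1)$. We call $\theta$ \emph{$\lambda$-balanced} if $X$ and $Y$ are diffeomorphisms onto open sets, each $\gamma_z$ is minimizing and joins a regular pair, and
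\begin{equation}\label{PDE}
\Hess\theta(z)=\frac{\kappa_1}2\Hess d^2(X(z),\cdot)(z)-\frac{\kappa_0}2\Hess d^2(\cdot,Y(z))(z),\qquad z\in\Omega .
\end{equation}
Positive factors $a_0,a_1$ are attached to $\lambda$ and $p$ as follows:
\begin{equation}\label{factors}
a_i=\kappa_i^{1/p}\ \text{ if }p\ne0;\qquad a_0,a_1\text{ are constants with }a_0^{1-s}a_1^s=1,\text{ and }\lambda=1-s,\ \text{ if }p=0.
\end{equation}

\begin{theorem}\label{main}{\bf (Characterization of the extremals)}
Let $p\in[-\frac1n,\infty]$. For an admissible triple the following are equivalent.
\begin{itemize}
\item[(a)] $\delta^p_{M,s}(f,g,h)=0$.
\item[(b)] There are a $\lambda$-balanced function $\theta$ on an open set $\Omega$, with $\lambda$ constant if $p>-\frac1n$, factors as in \eqref{factors}, and a locally Lipschitz function $\Phi:\Omega\to(0,\infty)$, such that $f,g,h$ vanish a.e. outside $X(\Omega),Y(\Omega),\Omega$ respectively, and a.e. on $\Omega$
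\begin{equation}\label{form}
h=\Phi,\qquad f\circ X=a_0\,v_{1-s}(Y,X)\,\Phi,\qquad g\circ Y=a_1\,v_s(X,Y)\,\Phi .
\end{equation}
\end{itemize}
When {\rm(a)} holds, $X$ and $Y$ can be taken to be the transport maps above, and $Z_s(X(\Omega),Y(\Omega))=\Omega$.
\end{theorem}

Nothing is assumed about the curvature, the cut locus or the supports. Write $z_0*z_1=Z(Xz_0,Yz_1)$. For constant $\lambda$, a triple of the form \eqref{form} satisfies \eqref{hyp} precisely when $\Phi$, extended by zero, is $p$-concave in the following distorted sense: for a.e. $(z_0,z_1)\in\Omega^2$,
\begin{equation}\label{concave}
\Phi(z_0*z_1)\ge\cM^p_{1-\lambda}\big(\omega_0\Phi(z_0),\omega_1\Phi(z_1)\big),\qquad
\omega_0=\frac{v_{1-s}(Yz_0,Xz_0)}{v_{1-s}(Yz_1,Xz_0)},\quad\omega_1=\frac{v_s(Xz_1,Yz_1)}{v_s(Xz_0,Yz_1)} .
\end{equation}
Theorem \ref{main} has the following consequences.

\smallskip
$\bullet$ \emph{Homotheties under a curvature sign.} The integrability condition of \eqref{PDE} implies that every transport geodesic satisfies
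\begin{equation}\label{identity}
\frac{Z_xZ_x^*}{1-s}+\frac{Z_yZ_y^*}s=I .
\end{equation}
If $\Ric\ge0$ or $\sec\le0$, it follows that $X$ and $Y$ are homotheties with ratios $\kappa_0$ and $\kappa_1$ on each component of $\Omega$. If $\Ric>0$ or $\sec<0$, they are the identity (Theorem \ref{sign}).

\smallskip
$\bullet$ \emph{A nonzero Ricci bound forbids any displacement.} Suppose that $k\ne0$ and that equality holds in the inequality attached to $\Ric\ge(n-1)k$. Then $f,g,h$ are multiples of one function on a convex set, and $f=g=h$ unless $p=0$. Thus the geodesics of curvature $k$ in \cite[Theorem 4.1]{BK} all reduce to points. The same holds on weighted manifolds (Theorem \ref{model}).

\smallskip
$\bullet$ \emph{Homotheties do not suffice in general.} For $p<\infty$, every local solution of \eqref{PDE} compatible with \eqref{factors} carries extremals (Theorem \ref{exist}). This produces metrics on $\R^n$, arbitrarily close to the flat one, with extremals for which $f$ lives on a flat region and $g$ on a curved one (Example \ref{exotic}).

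\smallskip
One point is left open. We prove that $\Omega$ is connected if $\nabla\theta\equiv0$, or if all pairs in $X(\Omega)\times Y(\Omega)$ are regular, but not in general. For this reason $\lambda$ is only asserted to be locally constant when $p=-\frac1n$.

\subsection{Organization of the paper}
Theorem \ref{deficit} is proved in \S\ref{s2} and Theorem \ref{main} in \S\ref{s3}. Curvature bounds are treated in \S\ref{s4}. In \S\ref{s5} we recover Dubuc's theorem and construct the non-homothetic extremals. An elementary lemma on means is proved in \S\ref{s6}.

\section{An inequality for means and the Borell-Brascamp-Lieb deficit}\label{s2}

Part (i) of the next lemma is a form of H\"older's inequality, and part (ii) is a refinement of it.

\begin{lemma}\label{means}{\bf (Quantitative inequality for means)}
Let $N\ge n$, $p\ge-\frac1N$ and $a,b,t_0,t_1>0$. Define $q,m,\lambda_*$ as in \eqref{masses} with $N$ in place of $n$, and put
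$$\mathcal E=\frac1m\,\cM_s^p\Big(a\Big(\frac{1-s}{t_0}\Big)^N,\ b\Big(\frac s{t_1}\Big)^N\Big).$$
\begin{itemize}
\item[(i)] $\mathcal E\ge(t_0+t_1)^{-N}$. For $p>-\frac1N$ equality means $\frac{t_0}{t_0+t_1}=\lambda_*$, and for $p=-\frac1N$ it means $a=b$.
\item[(ii)] If $N=n$, $t_0^n=\prod_i\nu_i$ and $t_1^n=\prod_i(1-\nu_i)$ with $\nu_1,\dots,\nu_n\in(0,1)$, then
$$\log\mathcal E\ge2\sum_i(\nu_i-\bar\nu)^2+2n\min(1,1+np)(\bar\nu-\lambda_*)^2 .$$
\end{itemize}
\end{lemma}

\subsection{Geodesics seen from time $s$}
For $v\in T_zM$ let $\gamma_v(t)=\exp_z((t-s)v)$, $x(v)=\gamma_v(0)$ and $y(v)=\gamma_v(1)$. Let $\cG\subset TM$ be the closed set on which $\gamma_v|_{[0,1]}$ is minimizing. Let $\cG^\circ\subset\cG$ be the set on which $(x(v),y(v))$ is also regular. It is open in $TM$, and $v\mapsto(x(v),y(v))$ identifies it with the set of regular pairs. Put
$$c(x,y)=\frac{d^2(x,y)}2,\qquad c_0(x,z)=\frac{d^2(x,z)}{2s},\qquad c_1(z,y)=\frac{d^2(z,y)}{2(1-s)} .$$
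Then $c(x,y)\le c_0(x,z)+c_1(z,y)$, with equality exactly when $z\in Z_s(x,y)$.

An interior point of a minimizing geodesic is not a cut point of either endpoint. Hence, for $v$ in a neighbourhood of $\cG$, the functions $c_0,c_1$ are smooth near $(x(v),z)$ and $(z,y(v))$, and $v=\nabla_zc_0=-\nabla_zc_1$. On this neighbourhood define
$$P=\Hess_zc_0,\quad Q=-\Hess_zc_1,\quad K=P-Q,\quad E_0=-d_x\nabla_zc_0,\quad E_1=-d_y\nabla_zc_1 .$$
These depend smoothly on $v$. The maps $E_0,E_1$ are invertible, and $Pv=v/s$, $Qv=-v/(1-s)$. Along any curve of vectors $v$, with covariant derivative $\dot v$, we have
\begin{equation}\label{variation}
\dot v=P\dot z-E_0\dot x=Q\dot z+E_1\dot y .
\end{equation}
On $\cG$ we have $K\ge0$, because $z$ minimizes $c_0+c_1$. By \eqref{variation}, $K$ is singular exactly when the endpoints of $\gamma_v$ are conjugate along it. On $\cG^\circ$ we obtain $Z_x=K^{-1}E_0$ and $Z_y=K^{-1}E_1$, and we abbreviate
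$$\alpha=|\det Z_x|^{1/n},\qquad\beta=|\det Z_y|^{1/n}.$$
If $V$ is a vector field, $X=x(V)$ and $Y=y(V)$, then \eqref{variation} gives $E_0\,dX=P-\nabla V$ and $E_1\,dY=\nabla V-Q$. Where $V\in\cG^\circ$, this reads
\begin{equation}\label{S}
S:=Z_x\,dX=K^{-1}(P-\nabla V),\qquad Z_y\,dY=I-S .
\end{equation}
In particular, \eqref{PDE} says that $\Hess\theta=(1-\lambda)P+\lambda Q$, or equivalently that $S=\lambda I$.

\subsection{The transport}
The next statement assembles known tools. The Lipschitz regularity at intermediate times goes back to Mather, see \cite{BB} and \cite[Chapter 8]{Vi}. For transport without moment assumptions see \cite{Mc,FG}.

\begin{proposition}\label{transport}
Let $\mu_0=(f/a)\vol$ and $\mu_1=(g/b)\vol$. There are a probability measure $\mu_s=\rho\,\vol$ with support $\Sigma$, a locally Lipschitz vector field $V:\Sigma\to\cG$ and a function $\theta:\Sigma\to\R$ with the following properties, where $X=x(V)$ and $Y=y(V)$.
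\begin{itemize}
\item[(i)] $(X,Y)_\#\mu_s$ is a coupling of $\mu_0$ and $\mu_1$ with $c$-cyclically monotone support.
\item[(ii)] Locally, $\theta$ has a $C^{1,1}$ extension whose gradient on $\Sigma$ is $V$. (Derivatives of $V,X,Y$ refer to this extension.)
\item[(iii)] At $\mu_s$-a.e. point, $Q<\nabla V<P$, \ $a\rho\le f(X)|\det dX|$ and $b\rho\le g(Y)|\det dY|$.
\item[(iv)] If $z$ is a density point of $\Sigma$ at which $V$ is differentiable and $Q<\nabla V<P$, then $V(z)\in\cG^\circ$.
\end{itemize}
\end{proposition}

\begin{proof}
Restrict $\mu_0,\mu_1$ to large balls and normalize. The optimal couplings of these restrictions have $c$-cyclically monotone supports \cite[Theorem 5.10]{Vi}. A weak limit is a coupling of $\mu_0,\mu_1$ with the same property. Lift it to a measure on $\cG$ by a measurable choice of geodesics. Let $\Gamma$ be the support of the lift, and let $\mu_s$ be the projection of the lift to $M$.

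Let $v,v'\in\Gamma$ have base points at distance $\varepsilon$. Monotonicity and the triangle inequality give
$$|v|^2+|v'|^2\le(s|v|+\varepsilon+(1-s)|v'|)^2+(s|v'|+\varepsilon+(1-s)|v|)^2,$$
that is, $s(1-s)(|v|-|v'|)^2\le\varepsilon(|v|+|v'|)+\varepsilon^2$. So the projection $\Gamma\to M$ is proper, and its image is $\Sigma$. Mather's shortening lemma \cite[Corollary 8.2]{Vi} states that two minimizing geodesics with $c$-monotone endpoints in a given compact set satisfy $\sup_td(\gamma(t),\gamma'(t))\le Cd(\gamma(s),\gamma'(s))$. Hence $\Gamma$ is the graph of a locally Lipschitz field $V$, and (i) holds.

By the Rockafellar-R\"uschendorf construction \cite{Ru}, cyclical monotonicity provides real functions $\phi$ on $X(\Sigma)$ and $\chi$ on $Y(\Sigma)$ such that $\chi(y)-\phi(x)\le c(x,y)$, with equality at the pairs $(Xz,Yz)$. Put
$$\theta(z)=\phi(Xz)+c_0(Xz,z)=\chi(Yz)-c_1(z,Yz).$$
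Since $c\le c_0+c_1$,
\begin{equation}\label{barrier}
\chi(Yz)-c_1(z',Yz)\le\theta(z')\le\phi(Xz)+c_0(Xz,z'),\qquad z,z'\in\Sigma .
\end{equation}
Both bounds are smooth in $z'$ near $z$, locally uniformly in $z$. At $z'=z$ they have value $\theta(z)$ and gradient $V(z)$. Thus the first order Taylor remainder of $(\theta,V)$ is $O(d^2(z,z'))$, and Whitney's extension theorem \cite[Chapter VI]{St} gives (ii). At a density point of $\Sigma$ where $V$ is differentiable, $\nabla V$ is symmetric and \eqref{barrier} yields $Q\le\nabla V\le P$.

For compact $E\subset\Sigma$, the area formula gives
$$\mu_s(E)\le\mu_0(X(E))\le\frac1a\int_Ef(X)|\det dX| ,$$
and similarly for $Y$. Hence $\mu_s$ has a density $\rho$ obeying the stated bounds. In particular $dX$ and $dY$ are invertible $\mu_s$-a.e., so the matrix inequalities are strict. This proves (iii).

In (iv) we have $K>0$, so the endpoints are not conjugate. The function $z'\mapsto\phi(Xz')+c(Xz',Yz)$ attains its minimum over $\Sigma$ at $z$, and $\phi\circ X=\theta-c_0(X,\cdot)$ is differentiable at $z$. Let $u$ be the initial velocity of any minimizing geodesic from $Xz$ to $Yz$. Then $-u$ is a supergradient of $c(\cdot,Yz)$ at $Xz$. As $z$ is a density point, we get $d(\phi\circ X)_z=\langle u,dX_z(\cdot)\rangle$. Since $dX_z$ is invertible, $u$ is unique, and the pair is regular.
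\end{proof}

Part (ii) of the next lemma is a Steinhaus-type argument; compare \cite[Appendix]{BL} and \cite[\S4.2]{BK}.

\begin{lemma}\label{density}
Let $(f,g,h)$ be admissible, let $(x,y)$ be regular and let $z=Z(x,y)$.
\begin{itemize}
\item[(i)] If $f,g,h$ are approximately continuous at $x,y,z$ respectively, then \eqref{hyp} holds at $(x,y)$.
\item[(ii)] If $x$ and $y$ are density points of $\{f>\varepsilon\}$ and $\{g>\varepsilon\}$ for some $\varepsilon>0$, then $h$ has a positive essential infimum on a neighbourhood of $z$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The map $Z$ and the two projections are submersions. So the three functions $f(x')$, $g(y')$, $h(Z(x',y'))$ are approximately continuous at $(x,y)$, and we may pass to the limit in \eqref{hyp}.

(ii) Trivialize $TM$ near the vector $v\in\cG^\circ$ that corresponds to $(x,y)$. The maps $v'\mapsto x(z',v')$ and $v'\mapsto y(z',v')$ are local diffeomorphisms. Let $\mathbb B$ be a small ball around $v$. For $z'=z$, each of the sets
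$$\{v'\in\mathbb B:f(x(z',v'))>\varepsilon\},\qquad\{v'\in\mathbb B:g(y(z',v'))>\varepsilon\}$$
fills more than two thirds of $\mathbb B$. By a change of variables their measures are continuous in $z'$. So they meet in positive measure for all $z'$ near $z$. Now apply \eqref{hyp} and Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deficit}]
At $\mu_s$-a.e. $z$ we have $V\in\cG^\circ$. By \eqref{S}, $S$ is then self-adjoint for the scalar product $K$, with eigenvalues in $(0,1)$. Put $t_0^n=\det S$ and $t_1^n=\det(I-S)$. Proposition \ref{transport}(iii) becomes
\begin{equation}\label{twobounds}
\frac{f(X)}{v_{1-s}(Y,X)}\ge a\rho\Big(\frac{1-s}{t_0}\Big)^n,\qquad\frac{g(Y)}{v_s(X,Y)}\ge b\rho\Big(\frac s{t_1}\Big)^n .
\end{equation}
The measures $\mu_0,\mu_s,\mu_1$ are absolutely continuous, so Lemma \ref{density}(i) applies at $(Xz,Yz)$ for $\mu_s$-a.e. $z$. Therefore
\begin{equation}\label{pointwise}
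h\ge m\rho\,\mathcal E\qquad\mu_s\text{-a.e.},
\end{equation}
with $\mathcal E$ as in Lemma \ref{means}(ii). Integration and Jensen's inequality give the estimate.

For optimality let $M=\R^n$ and $s=\frac12$. Take for $f,g,h$ the indicators of the centred boxes with sides $(1+\varepsilon,1-\varepsilon,1,\dots,1)$, $(1-\varepsilon,1+\varepsilon,1,\dots,1)$ and $(1,\dots,1)$. The two sides of the estimate are then $-\log(1-\varepsilon^2)$ and $\varepsilon^2$.
\end{proof}

\section{The Hessian equation: proof of the main theorem}\label{s3}

By Theorem \ref{deficit}, equality gives \eqref{PDE} almost everywhere, but with a merely measurable $\lambda$ when $p=-\frac1n$. We shall compute $d\lambda$ twice: from the symmetry of the third derivatives of $\theta$, and from the first variation of \eqref{hyp} at the transport geodesics. The two results differ by the factor $\frac{n-1}n$, so $d\lambda=0$.

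We use local coordinates $(z^i,\xi_i)$ on $T^*M\cong TM$ and the summation convention. Let $P_{ij}(z,\xi)$ and $Q_{ij}(z,\xi)$ be the coordinate second derivatives of $c_0(x,\cdot)$ and $-c_1(\cdot,y)$ at $z$. Both functions have differential $\xi$ there. So the Christoffel terms cancel in $K_{ij}=P_{ij}-Q_{ij}$, and also in \eqref{PDE}. The vector fields
$$L^0_k=\partial_{z^k}+P_{kl}\partial_{\xi_l},\qquad L^1_k=\partial_{z^k}+Q_{kl}\partial_{\xi_l}$$
differentiate in $z^k$ with $x$, respectively $y$, held fixed. Hence $L_k^0P_{ij}$ and $L^1_kQ_{ij}$ are third derivatives, and are symmetric in $i,j,k$. Set
$$T_k=L_k^0-L_k^1=K_{kl}\partial_{\xi_l},\qquad W_k=\partial_{\xi_i}K_{ik}-T_k\log\det(K_{ij}).$$

\begin{lemma}\label{smooth}{\bf (Regularity and integrability)}
Let $O\subset M$ be open and $\theta\in C^{1,1}_{\rm loc}(O)$, with $\nabla\theta\in\cG$ and $K(\nabla\theta)>0$ everywhere. Suppose that $\Hess\theta=(1-\lambda)P+\lambda Q$ a.e., for a measurable $\lambda:O\to(0,1)$. Then $\theta$ is smooth, and $\lambda$ has a smooth representative with values in $(0,1)$. With $\lambda_k=\partial_k\lambda$, we have along the graph of $d\theta$:
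\begin{gather}
\lambda(1-\lambda)T_kK_{ij}+\lambda_kK_{ij}\quad\text{is symmetric in }i,j,k,\label{sym}\\
(n-1)\lambda_k=\lambda(1-\lambda)W_k.\label{trace}
\end{gather}
\end{lemma}

\begin{proof}
We have $\theta_{ij}=P_{ij}-\lambda K_{ij}$, where $P_{ij}$ and $K_{ij}$, evaluated on $d\theta$, are locally Lipschitz in $z$. Distributional derivatives commute, so $\partial_k(\lambda K_{ij})-\partial_j(\lambda K_{ik})\in L^\infty_{\rm loc}$. Test this against $\zeta K^{ij}$, where $(K^{ij})$ is the inverse matrix and $\zeta$ is smooth with support in a fixed compact set. This gives $(n-1)|\int\lambda\,\partial_k\zeta|\le C\|\zeta\|_1$. Thus $\lambda$ is locally Lipschitz and $\theta\in C^{2,1}_{\rm loc}$.

Differentiation along the graph of $d\theta$ is given by
\begin{equation}\label{total}
\partial_k=(1-\lambda)L_k^0+\lambda L_k^1=L^0_k-\lambda T_k=L_k^1+(1-\lambda)T_k .
\end{equation}
Consequently, almost everywhere,
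$$\theta_{ijk}=(1-\lambda)L^0_kP_{ij}+\lambda L^1_kQ_{ij}-\lambda(1-\lambda)T_kK_{ij}-\lambda_kK_{ij},$$
which is \eqref{sym}. Exchanging $j$ and $k$, subtracting, and contracting with $K^{ij}$ gives \eqref{trace}. Now $d\lambda$ and $\Hess\theta$ are smooth functions of $(z,d\theta,\lambda)$, so $\theta$ and $\lambda$ are smooth by induction. If $\lambda$ took the value $0$ or $1$, uniqueness for \eqref{trace} along curves would make it do so on a whole component of $O$, which is excluded.
\end{proof}

In the next two lemmas $\theta$ is as in Lemma \ref{smooth}, and moreover $\nabla\theta\in\cG^\circ$. For $(z_0,z_1)$ near the diagonal define
$$\ell_0=\lambda(z_0)\frac{\alpha(Xz_0,Yz_1)}{\alpha(Xz_0,Yz_0)},\qquad\ell_1=(1-\lambda(z_1))\frac{\beta(Xz_0,Yz_1)}{\beta(Xz_1,Yz_1)} .$$

\begin{lemma}\label{first}{\bf (First variation)}
In coordinates, with $e=z_1-z_0$,
$$z_0*z_1=z_0+(1-\lambda(z_0))e+O(|e|^2),\qquad\ell_0+\ell_1=1-\tfrac1n\,d\lambda_{z_0}(e)+O(|e|^2).$$
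\end{lemma}

\begin{proof}
The first formula follows from $Z_y\,dY=(1-\lambda)I$. It shows that, on the diagonal, $\partial/\partial z_1^k$ acts on functions of the geodesic from $Xz_0$ to $Yz_1$ as $(1-\lambda)L_k^0$. By \eqref{total}, on the diagonal,
\begin{align*}
\frac{\partial(\ell_0+\ell_1)}{\partial z_1^k}&=\lambda(1-\lambda)L_k^0\log\alpha-\lambda_k+(1-\lambda)\big((1-\lambda)L_k^0-\partial_k\big)\log\beta\\
&=\lambda(1-\lambda)\big(L^0_k\log\alpha-L^1_k\log\beta\big)-\lambda_k .
\end{align*}
Use $(z,x)$ as coordinates, so that $\xi_i=\partial_{z^i}c_0(x,z)$. With $\sqrt w$ the volume density, $Z_x=K^{-1}E_0$ gives
$$\alpha^n=\frac{\sqrt w(z)}{\sqrt w(x)}\,\frac{|\det(\partial\xi/\partial x)|}{\det(K_{ij})},\qquad\text{and}\qquad L_k^0\log\Big|\det\frac{\partial\xi}{\partial x}\Big|=\frac{\partial x^j}{\partial\xi_i}\frac{\partial P_{ik}}{\partial x^j}=\partial_{\xi_i}P_{ik}.$$
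The same formulas hold for $\beta$, with $y,L_k^1,Q$ in place of $x,L^0_k,P$. Subtracting, we find $n(L^0_k\log\alpha-L_k^1\log\beta)=W_k$. By \eqref{trace}, the derivative above equals $\frac{n-1}n\lambda_k-\lambda_k$.
\end{proof}

\begin{lemma}\label{ident}
If $\lambda$ is locally constant, then \eqref{identity} holds at every pair $(Xz,Yz)$.
\end{lemma}

\begin{proof}
Let $K'[u]$ be the derivative of $K$ along the fibre $T_zM$ in the direction $u$, and let $\varkappa=s(1-s)$. Differentiating $K(v)v=v/\varkappa$ gives $K'[u]v=u/\varkappa-Ku$. At $v=\nabla\theta(z)$, \eqref{sym} says that $K'[Ku]u'=K'[Ku']u$ for all $u,u'$. Taking $u'=v$, we obtain
\begin{equation}\label{radial}
K'[v]=K-\varkappa K^2 .
\end{equation}

We now compute $K'[v]$ directly. For $t$ near $s$ let $e_t=d^2(\exp_z(-tv),\cdot)/(2t)$, so that $\Hess e_t(z)=\frac stP(\frac tsv)$. We have
$$\partial_te_t(z')\big|_{t=s}=\tfrac12|v|^2-\tfrac12\big|\nabla_xc_0(x(v),z')+\dot\gamma_v(0)\big|^2 .$$
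The vector inside the last norm vanishes at $z'=z$, and its differential there is $-E_0^*$. Taking Hessians gives $P'[v]-P=-sE_0E_0^*$. Reversing time gives $Q'[v]-Q=(1-s)E_1E_1^*$. Comparison with \eqref{radial} yields $\varkappa K^2=sE_0E_0^*+(1-s)E_1E_1^*$. Multiplying by $K^{-1}$ on both sides and dividing by $\varkappa$, we get \eqref{identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(b)$\Rightarrow$(a). Since $S=\lambda I$, we have $|\det dX|=\kappa_0^n/v_{1-s}(Y,X)$ and $|\det dY|=\kappa_1^n/v_s(X,Y)$. Hence $a=\int_\Omega a_0\kappa_0^n\Phi$ and $b=\int_\Omega a_1\kappa_1^n\Phi$. For $p=-\frac1n$ both equal $\|h\|_1$. For $p=0$ we get $a^{1-s}b^s=\|h\|_1$. Otherwise $a_i\kappa_i^n=\kappa_i^{1/q}$, and $m=\|h\|_1$ because $(1-s)\kappa_0+s\kappa_1=1$.

(a)$\Rightarrow$(b). We use the objects of Proposition \ref{transport}.

\emph{Step 1: almost everywhere identities.} By \eqref{pointwise} and Lemma \ref{means}, we have $h=m\rho$ a.e., while $\mathcal E=1$ and $S=\lambda I$ hold $\mu_s$-a.e. for a measurable $\lambda$ with values in $(0,1)$. Thus $t_0=\lambda$ and $t_1=1-\lambda$. Moreover $\lambda=\lambda_*$ if $p>-\frac1n$, and $a=b=m$ if $p=-\frac1n$. In all cases
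$$a_0=\frac am\kappa_0^{-n},\qquad a_1=\frac bm\kappa_1^{-n}$$
satisfy \eqref{factors}, and $\cM_s^p(a_0,a_1)=1$. The right-hand sides in \eqref{twobounds} are $a_0h$ and $a_1h$. Since $h$ dominates the $p$-mean of the left-hand sides, both inequalities in \eqref{twobounds} are equalities $\mu_s$-a.e. This includes $p=\infty$, where $a_0=a_1=1$.

\emph{Step 2: the open set.} Let $\Omega$ be the open set of points near which $h$ has a positive essential infimum. Lemma \ref{density}(ii) gives $\mu_s(\Omega)=1$. Since $h=m\rho$, it follows that $h=0$ a.e. outside $\Omega$, that $\Omega\subset\Sigma$, and that $\mu_s$ is equivalent to $\vol$ on $\Omega$. So $\theta\in C^{1,1}_{\rm loc}(\Omega)$, and \eqref{form} holds with $\Phi=h$. The set $\Omega_0=\{z\in\Omega:V(z)\in\cG^\circ\}$ is open and has full measure in $\Omega$. By Lemma \ref{smooth}, $\theta$ and $\lambda$ are smooth on $\Omega_0$, and $X,Y$ are local diffeomorphisms there.

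\emph{Step 3: $\lambda$ is locally constant on $\Omega_0$.} By Lemma \ref{means}(i), \eqref{hyp} implies
$$(h(Z(x,y))/m)^{-1/n}\le\alpha\,(f(x)/a)^{-1/n}+\beta\,(g(y)/b)^{-1/n}.$$
The function $H=h^{-1/n}$ is positive and locally essentially bounded on $\Omega$. By Step 1,
\begin{equation}\label{H}
H(z_0*z_1)\le\ell_0H(z_0)+\ell_1H(z_1)
\end{equation}
for a.e. $(z_0,z_1)$ near the diagonal of $\Omega_0^2$. For a test function $\zeta\ge0$ supported in a chart of $\Omega_0$, and for small $e\in\R^n$, put
$$\mathcal I(e)=\int\zeta(z)\big[\ell_0(z,z+e)H(z)+\ell_1(z,z+e)H(z+e)-H(z*(z+e))\big]dz .$$
Changing variables in the last two terms writes $\mathcal I(e)$ as the integral of $H$ against a kernel that is smooth in $(z,e)$ and compactly supported in $z$. So $\mathcal I$ is smooth, and $\nabla\mathcal I(0)$ depends continuously on $H\in L^1_{\rm loc}$. For smooth $H$, Lemma \ref{first} shows that the derivatives of $H$ cancel and
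$$\partial_k\mathcal I(0)=-\frac1n\int\zeta H\lambda_k\,dz .$$
By approximation this holds for our $H$ as well. Now $\mathcal I(0)=0$, and \eqref{H} gives $\mathcal I(e)\ge0$ for almost all, hence for all, small $e$. Therefore $H\lambda_k=0$ a.e., and $d\lambda=0$.

\emph{Step 4: $\theta$ is balanced.} By Lemma \ref{ident}, $\|Z_x\|\le1$ on $\Omega_0$, so $\|K^{-1}\|\le\|E_0^{-1}\|$ there. By continuity $K>0$ on all of $\Omega$, and Lemma \ref{smooth} applies on $\Omega$. In particular $Q<\nabla V<P$ everywhere on $\Omega$. Proposition \ref{transport}(iv) then gives $\Omega_0=\Omega$.

Since $a\rho=f(X)|\det dX|$ a.e. on $\Omega$, the density of $X_\#\mu_s=\mu_0$ is $f/a$ times the multiplicity of $X|_\Omega$. So this multiplicity is $1$ a.e. on $\{f>0\}$. Thus $f=0$ a.e. outside $X(\Omega)$. Also $f>0$ a.e. on $X(\Omega)$, so the open set where the multiplicity exceeds $1$ is null, hence empty. The same applies to $Y$.

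Next let $z\in Z_s(X(\Omega),Y(\Omega))$. Shorten the corresponding geodesic slightly at both ends, keeping $z$ at time $s$. This gives a regular pair in $X(\Omega)\times Y(\Omega)$. By \eqref{form}, $f$ and $g$ are essentially bounded away from zero near its two points. Lemma \ref{density}(ii) gives $z\in\Omega$. Hence $Z_s(X(\Omega),Y(\Omega))=\Omega$.

\emph{Step 5: regularity of $\Phi$.} We work in a chart, with constants that are locally uniform in $z_0$. For almost every $z_0$, \eqref{H} holds for a.e. nearby $z_1$. Fix such a point and set
$$\Psi(z)=z_0*z,\qquad u(z)=1+\frac{(H(z)-H(z_0))_+}{|z-z_0|},\qquad r=|z-z_0| .$$
By Lemma \ref{first} and Step 3,
$$\ell_0+\ell_1=1+O(r^2),\qquad\ell_1=(1-\lambda)(1+O(r)),\qquad|\Psi(z)-z_0|=(1-\lambda)r(1+O(r)).$$
So \eqref{H} gives $u(\Psi(z))\le(1+Cr)u(z)$ a.e.

For a small fixed $r_0$, the map $\Psi$ is a diffeomorphism of $\{r<r_0\}$ onto a set containing $\{r<\frac{1-\lambda}2r_0\}$, and it multiplies $r$ by at most $1-\frac\lambda2$. Thus each point with $0<r<r_0$ is an iterated image of a point of the annulus $\frac{1-\lambda}2r_0\le r<r_0$, on which $u\le C$ a.e. The product $\prod_j(1+C(1-\frac\lambda2)^jr_0)$ converges, so $u\le C'$ a.e. on $\{r<r_0\}$. By symmetry, $|H(z)-H(z_0)|\le C'|z-z_0|$ for almost all nearby pairs. Hence $H$ has a locally Lipschitz representative. It has no zero, because $H^{-n}$ is integrable. We take $\Phi=H^{-n}$.
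\end{proof}

\section{Equality under curvature bounds}\label{s4}

\subsection{Curvature rigidity}
Call an open set \emph{convex} if it contains every minimizing geodesic with endpoints in it. An open set with $Z_s(\Omega,\Omega)\subset\Omega$ is convex. Indeed, given such a geodesic $\gamma$, choose $\varepsilon$ with $\gamma([0,2\varepsilon]\cup[1-2\varepsilon,1])\subset\Omega$. The set of $t\in[\varepsilon,1-\varepsilon]$ with $\gamma([t-\varepsilon,t+\varepsilon])\subset\Omega$ contains both endpoints and is stable under $(t,t')\mapsto(1-s)t+st'$. It is therefore dense, and $\gamma$ lies in $\Omega$.

Call a triple \emph{stationary} if a.e.
$$h=\Phi\mathbf 1_\Omega,\qquad f=a_0h,\qquad g=a_1h,$$
where $\Omega$ is open and convex, $\Phi$ is positive and locally Lipschitz, and the constants satisfy $a_0=a_1=1$ if $p\ne0$ and $a_0^{1-s}a_1^s=1$ if $p=0$. If $\nabla\theta\equiv0$ in Theorem \ref{main}, then \eqref{PDE} gives $\kappa_0=\kappa_1=1$, and the triple is stationary. We write $R_\gamma=R(\cdot,\dot\gamma)\dot\gamma$.

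\begin{theorem}\label{sign}{\bf (Extremals under a curvature sign)}
Assume that $\Ric\ge0$ or $\sec\le0$, and let $(f,g,h)$ be admissible with zero deficit. Then $R_\gamma=0$ along every transport geodesic, and on $\Omega$
\begin{equation}\label{homothety}
\Hess\theta=(\kappa_1-\kappa_0)w,\qquad X^*w=\kappa_0^2w,\qquad Y^*w=\kappa_1^2w .
\end{equation}
Moreover $f\circ X=a_0h$ and $g\circ Y=a_1h$ a.e. on $\Omega$. If $\Ric>0$ or $\sec<0$, then an admissible triple has zero deficit if and only if it is stationary.
\end{theorem}

Our second result concerns the model coefficients. Let $n\le N<\infty$ and $\mathfrak m=e^{-U}\vol$ with $U$ smooth, and assume
\begin{equation}\label{CD}
\Ric_N:=\Ric+\Hess U-\frac{dU\otimes dU}{N-n}\ge(N-1)k .
\end{equation}
When $N=n$ we take $U=0$ and omit all terms with denominator $N-n$. Let $\sigma_t(r)=\sin(t\sqrt k\,r)/\sin(\sqrt k\,r)$, read with hyperbolic sines if $k<0$ and as $t$ if $kr^2=0$. Let $\tau_t=t^{1/N}\sigma_t^{1-1/N}$.

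\begin{theorem}\label{model}{\bf (Extremals under a lower Ricci bound)}
Assume \eqref{CD} and let $p\in[-\frac1N,\infty]$. Let $f,g,h\in L^1(\mathfrak m)$ be nonnegative, with $a=\int f\,d\mathfrak m>0$ and $b=\int g\,d\mathfrak m>0$. Suppose that for a.e. $(x,y)$, with $r=d(x,y)$,
\begin{equation}\label{hypk}
h(Z(x,y))\ge\cM_s^p\Big(\Big(\frac{1-s}{\tau_{1-s}(r)}\Big)^Nf(x),\ \Big(\frac s{\tau_s(r)}\Big)^Ng(y)\Big).
\end{equation}
Consider the equality $\int h\,d\mathfrak m=\cM_s^{p/(1+Np)}(a,b)$.
\begin{itemize}
\item[(i)] If $k\ne0$, it holds if and only if the triple is stationary.
\item[(ii)] If $k=0$, it holds if and only if there are a $\lambda$-balanced $\theta$ satisfying \eqref{homothety}, with $\lambda$ constant if $p>-\frac1N$, and factors as in \eqref{factors}, such that $f,g,h$ vanish a.e. outside $X(\Omega),Y(\Omega),\Omega$ respectively, and a.e. on $\Omega$
$$e^{-U\circ X}=\kappa_0^{N-n}e^{-U},\qquad e^{-U\circ Y}=\kappa_1^{N-n}e^{-U},\qquad f\circ X=a_0h,\qquad g\circ Y=a_1h .$$
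\end{itemize}
\end{theorem}

Both proofs combine \eqref{identity} with the standard Jacobian comparison of \cite{CMS,Stu} and \cite[Chapter 14]{Vi}. The equality case of such comparisons is the source of the curvature rigidity in \cite{BK}; see also \cite{Zh}. We include the version we need.

\begin{lemma}\label{jacobi}
Assume \eqref{CD}. Let $(x,y)$ be regular, with geodesic $\gamma$ of length $r$, let $z=\gamma(s)$ and let $\lambda\in(0,1)$. Then $kr^2<\pi^2$ and
\begin{equation}\label{jac}
e^{-U(z)/N}\ge\tau_{1-s}(r)\Big(e^{-U(x)}\frac{\lambda^n}{\alpha^n}\Big)^{1/N}+\tau_s(r)\Big(e^{-U(y)}\frac{(1-\lambda)^n}{\beta^n}\Big)^{1/N}.
\end{equation}
If equality holds, then $R_\gamma=kr^2I$ on $\dot\gamma^\perp$. If in addition $kr^2=0$, then $e^{-U(x)}=\kappa_0^{N-n}e^{-U(z)}$ and $e^{-U(y)}=\kappa_1^{N-n}e^{-U(z)}$.
\end{lemma}

\begin{proof}
In a parallel frame, let $J$ be the Jacobi matrix with $J(s)=I$ and $J'(s)=(1-\lambda)P+\lambda Q$. By \eqref{variation}, $J(0)=\lambda Z_x^{-1}$ and $J(1)=(1-\lambda)Z_y^{-1}$.

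The matrix $J$ is invertible on $[0,1]$. Indeed, suppose $J(t)u=0$ with $t<s$ and $u\neq0$. The field equal to $0$ on $[0,t]$ and to $Ju$ on $[t,s]$ has index form $\langle J'(s)u,u\rangle<\langle Pu,u\rangle$, which contradicts the index lemma. The case $t>s$ is symmetric.

On $\dot\gamma$, the matrix $J$ acts as the affine function $\kappa(t)$ with $\kappa(0)=\kappa_0$ and $\kappa(1)=\kappa_1$. (If $r=0$, use any fixed direction in place of $\dot\gamma$.) Let $J_\perp$ be the orthogonal block, let $\Xi=J_\perp'J_\perp^{-1}$, which is symmetric, and let $j=(e^{-U\circ\gamma}\det J_\perp)^{1/(N-1)}$. The Riccati equation $\Xi'+\Xi^2+R_\gamma=0$ gives
$$(N-1)\frac{j''}j=-\Ric_N(\dot\gamma,\dot\gamma)-\Big|\Xi-\frac{j'}jI\Big|^2-\frac1{N-n}\Big((U\circ\gamma)'+(N-n)\frac{j'}j\Big)^2 .$$
So $j''+kr^2j\le0$. As $j>0$, Sturm comparison yields $kr^2<\pi^2$ and $j(s)\ge\sigma_{1-s}j(0)+\sigma_sj(1)$. By H\"older's inequality,
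$$j(s)^{1-\frac1N}\ge(\sigma_{1-s}j(0))^{1-\frac1N}\lambda^{\frac1N}+(\sigma_sj(1))^{1-\frac1N}(1-\lambda)^{\frac1N},$$
which is \eqref{jac}. Equality forces $j''+kr^2j=0$ on $[0,1]$, so both squares vanish. The Riccati equation then gives $R_\gamma=kr^2I$. If $kr^2=0$, then $J=\kappa I$. Hence $j'/j=\kappa'/\kappa$ and $(U\circ\gamma)'=-(N-n)\kappa'/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sign}]
Fix a transport geodesic $\gamma$. By Lemma \ref{ident} it satisfies \eqref{identity}. Taking traces and using the arithmetic-geometric mean inequality, we get
$$\frac{\alpha^2}{1-s}+\frac{\beta^2}s\le1 .$$
Suppose $\Ric\ge0$, and use \eqref{jac} with $N=n$, $k=0$. Letting its parameter tend to $1$ and to $0$ gives $\alpha\ge1-s$ and $\beta\ge s$. So both are equalities, equality holds in \eqref{jac}, and $R_\gamma=0$.

Suppose $\sec\le0$. We have $Z_xu=J(s)$, where $J$ is the Jacobi field with $J(0)=u$ and $J(1)=0$. Since $|J|''\ge-\langle R_\gamma J,J\rangle/|J|\ge0$, we get $\|Z_x\|\le1-s$, and likewise $\|Z_y\|\le s$. Then \eqref{identity} forces $Z_x/(1-s)$ to be an isometry. So every such $|J|$ is affine, and $\langle R_\gamma J,J\rangle=0$. For $t<1$ the vectors $J(t)$ fill the tangent space, hence $R_\gamma=0$.

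In both cases $P=I/s$ and $Q=-I/(1-s)$, while $Z_x/(1-s)$ and $Z_y/s$ are parallel transports. Now \eqref{PDE}, \eqref{S} and \eqref{form} give the stated formulas. If the curvature sign is strict, $R_\gamma=0$ forces $\nabla\theta\equiv0$. Stationary triples clearly have zero deficit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Sufficiency follows by a change of variables, as in Theorem \ref{main}. For necessity, put $m=\cM_s^{p/(1+Np)}(a,b)$ and
$$\hat f=fe^{-U}/a,\qquad\hat g=ge^{-U}/b,\qquad\hat h=he^{-U}/m .$$
These are probability densities. For a regular pair with $f(x)g(y)>0$, let $z=Z(x,y)$ and $\Lambda=\alpha\hat f(x)^{-1/n}+\beta\hat g(y)^{-1/n}$. Apply Lemma \ref{means}(i) to \eqref{hypk}, and then \eqref{jac} with $\lambda=\alpha\hat f(x)^{-1/n}/\Lambda$. For almost every such pair,
\begin{equation}\label{chain}
\Big(\frac{h(z)}m\Big)^{-\frac1N}\le\tau_{1-s}(r)\Big(\frac{f(x)}a\Big)^{-\frac1N}+\tau_s(r)\Big(\frac{g(y)}b\Big)^{-\frac1N}\le\big(e^{-U(z)}\Lambda^n\big)^{\frac1N}.
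\end{equation}
Thus $\hat h(z)\ge\Lambda^{-n}$. This says that $(\hat f,\hat g,\hat h)$ is admissible for the exponent $-\frac1n$. Its deficit is zero, so Theorem \ref{main} provides $\Omega$, $\theta$ and $\lambda$.

By the argument of Lemma \ref{density}(i), \eqref{hypk} holds at $(Xz,Yz)$ for a.e. $z\in\Omega$. At such a pair, \eqref{form} gives $\hat h(z)=\Lambda^{-n}$ and shows that the two meanings of $\lambda$ agree. So both inequalities in \eqref{chain} are equalities, and $R_\gamma=kr^2I$ on $\dot\gamma^\perp$. Hence $Z_x$ and $Z_y$ act on vectors normal to $\gamma$ as $\sigma_{1-s}(r)$ and $\sigma_s(r)$ times parallel transport. By \eqref{identity},
$$\frac{\sigma_{1-s}(r)^2}{1-s}+\frac{\sigma_s(r)^2}s=1 .$$
For $0<t<1$ the difference $\sigma_t(r)-t$ has the sign of $kr^2$. Therefore $kr^2=0$.

Consequently $R_\gamma=0$, \eqref{homothety} holds, and Lemma \ref{jacobi} gives the relations for $U$. Then \eqref{form} becomes $f\circ X=\frac am\kappa_0^{-N}h$ and $g\circ Y=\frac bm\kappa_1^{-N}h$. The two middle terms of \eqref{chain} are thus in the ratio $\lambda:(1-\lambda)$. The equality case of Lemma \ref{means}(i) gives $\lambda=\lambda_*$ if $p>-\frac1N$, and $a=b$ if $p=-\frac1N$. So these factors satisfy \eqref{factors}, which proves (ii). If $k\ne0$, then $r=0$, so $\nabla\theta\equiv0$ and $\kappa_0=\kappa_1=1$. This proves (i).
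\end{proof}

\subsection{The distorted Brunn-Minkowski inequality}
Let $N=n$, and let $A,B\subset M$ be compact sets of positive measure. Let $\Theta$ be the minimum of $d$ on $A\times B$ if $k\ge0$, and its maximum if $k<0$. Then, by \cite{Stu},
\begin{equation}\label{BM}
\vol(Z_s(A,B))^{1/n}\ge\tau_{1-s}(\Theta)\vol(A)^{1/n}+\tau_s(\Theta)\vol(B)^{1/n}.
\end{equation}
The next statement needs none of the assumptions on the cut locus, the sectional curvature or the size of the sets that appear in \cite[Theorem 4.2]{BK}. It may overlap with \cite{Fa}, whose full text we have not seen, and we claim no priority for it.

\begin{corollary}{\bf (Equality for sets)}
Let $\Ric\ge(n-1)k$.
\begin{itemize}
\item[(i)] For $k>0$, equality holds in \eqref{BM} if and only if $A$, $B$ and $Z_s(A,B)$ agree, up to null sets, with one convex open set.
\item[(ii)] For $k<0$, the inequality is strict.
\item[(iii)] For $k=0$, equality holds if and only if $A,B,Z_s(A,B)$ agree, up to null sets, with $X(\Omega),Y(\Omega),\Omega$, for a balanced $\theta$ with constant $\lambda$ that satisfies \eqref{homothety}.
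\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{model} with $p=\infty$ to $f=(\tau_{1-s}(\Theta)/(1-s))^n\mathbf 1_A$, $g=(\tau_s(\Theta)/s)^n\mathbf 1_B$ and $h=\mathbf 1_{Z_s(A,B)}$. For $k\ne0$, stationarity requires $\Theta=0$. This is impossible when $k<0$, and automatic when $k>0$ and $A\cap B\ne\emptyset$.
\end{proof}

\begin{remark}
Where $\nabla\theta\ne0$, the first equation in \eqref{homothety} makes the metric locally a cone $dt^2+t^2w'$ if $\kappa_0\ne\kappa_1$, and a product $dt^2+w'$ if $\kappa_0=\kappa_1$; see \cite{Ta}. For $n\ge3$ it need not be flat. In $\R\times\mathbb S^{n-1}$, a small ball and any of its translates along $\R$ give equality in \eqref{BM}. So the flatness asserted in \cite[Theorem 4.2(iii)]{BK} has to be weakened to \eqref{homothety}.
\end{remark}

\section{Dubuc's theorem: recovery and failure}\label{s5}

\begin{proposition}{\bf (Connectedness)}
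Let $\Omega,X,Y$ be as constructed in the proof of Theorem \ref{main}. If every pair in $X(\Omega)\times Y(\Omega)$ is regular, then $\Omega$ is connected. In particular, $\lambda$ is then constant also for $p=-\frac1n$.
\end{proposition}

\begin{proof}
The operation $*:\Omega^2\to\Omega$ is continuous. We first show that, for any $o,z_1\in\Omega$, the sequence $z_{j+1}=o*z_j$ converges to $o$. Let $x=Xo$, and define continuous functions on $\Sigma$ by
$$D(z)=\phi(x)+c(x,Yz)-\chi(Yz),\qquad D_0(z)=\phi(x)+c_0(x,z)-\theta(z).$$
Then $0\le D\le D_0$. The equality $D(z)=D_0(z)$ means $z\in Z_s(x,Yz)$, and this forces $Xz=x$. The left inequality in \eqref{barrier} gives $D_0(z_{j+1})\le D(z_j)$.

The function $\phi$ is bounded on a closed ball of some radius $\varepsilon$ around $x$, contained in $X(\Omega)$. Use the right inequality in \eqref{barrier} with the point of this ball nearest to $z$ as initial point. This gives $D_0(z)\ge\varepsilon d(x,z)/s-C$. So $(z_j)$ is bounded, and each of its limit points satisfies $D=D_0$. Hence $Xz_j\to x$ and $z_j\to o$. By symmetry, the iterates of $z\mapsto z*o$ also converge to $o$.

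Let $O$ be the component of $o$, and suppose $z_1\notin O$. The sequence eventually enters $O$, so there is $z'\in\Omega\setminus O$ with $o*z'\in O$. By continuity $O*z'\subset O$. The iterates of $z\mapsto z*z'$ starting at $o$ then stay in $O$ and converge to $z'$. So $z'\in O$, a contradiction.
\end{proof}

In $\R^n$, Theorem \ref{sign} now shows that $X$ and $Y$ are affine homotheties and that $z_0*z_1=\lambda z_0+(1-\lambda)z_1$. Thus $\Omega$ is convex, and by \eqref{concave} and continuity $\Phi$ is $p$-concave. This is Dubuc's theorem for $n\ge2$. The proof uses neither Caffarelli's regularity theory nor the equality case of the Brunn-Minkowski inequality, on which \cite[\S3]{BK} relies.

We next show that for $p<\infty$ there is no local obstruction beyond \eqref{PDE}.

\begin{theorem}\label{exist}{\bf (Existence of extremals)}
Let $p\in[-\frac1n,\infty)$ and $\lambda\in(0,1)$, with $\lambda=1-s$ if $p=0$. Let $\theta$ be a smooth solution of \eqref{PDE} near a point $o$, with $\nabla\theta(o)\in\cG^\circ$. Then there are a neighbourhood $\Omega$ of $o$ and a smooth $\Phi>0$ on $\Omega$ such that the triple \eqref{form}, extended by zero, satisfies \eqref{hyp} at all pairs and has zero deficit.
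\end{theorem}

\begin{proof}
In coordinates centred at $o$, take $\Omega=\{|z|<1/\Lambda\}$ and $\Phi(z)=e^{-\Lambda|z|^2}$ with $\Lambda$ large. By \eqref{S}, $\theta$ is balanced on $\Omega$, and all pairs in $X(\Omega)\times Y(\Omega)$ are regular. By Theorem \ref{main} it suffices to check \eqref{concave} for all $z_0,z_1\in\Omega$. Put $r=|z_1-z_0|$. The constants below do not depend on $\Lambda$.

By Lemma \ref{first}, for large $\Lambda$,
$$|z_0*z_1|^2\le\lambda|z_0|^2+(1-\lambda)|z_1|^2-\tfrac12\lambda(1-\lambda)r^2 .$$
In particular $z_0*z_1\in\Omega$. Since $\omega_0=(\lambda/\ell_0)^n$ and $\omega_1=((1-\lambda)/\ell_1)^n$, the same lemma gives $\log\omega_i=O(r)$ and $\lambda\log\omega_0+(1-\lambda)\log\omega_1=O(r^2)$. The numbers $u_i=\log(\omega_i\Phi(z_i))$ satisfy $|u_0-u_1|\le Cr$. By Taylor's formula,
$$\log\cM^p_{1-\lambda}(e^{u_0},e^{u_1})\le\lambda u_0+(1-\lambda)u_1+\frac{|p|}8(u_0-u_1)^2\le\log\Phi(z_0*z_1)-\frac\Lambda2\lambda(1-\lambda)r^2+C'r^2 .$$
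For large $\Lambda$ this gives \eqref{concave}.
\end{proof}

\begin{example}\label{exotic}{\bf (Non-homothetic extremals)}
Choose $\eta\in C_c^\infty(\R)$ equal to $0$ near $-s$, to $st^2$ near $0$, and to $(t-1+s)^2$ near $1-s$. For small $\varepsilon>0$ let $G(t)=t+\varepsilon\eta(t)$, and equip $\R\times\R^{n-1}$ with the complete metric
$$w=dt^2+\frac{|du|^2}{G'(t)} .$$
It tends to the Euclidean metric in $C^\infty$ as $\varepsilon\to0$.

Take $\theta=t$ near the origin. The $t$-lines are globally minimizing, so $\nabla\theta\in\cG^\circ$. We have $X(t,u)=(t-s,u)$ and $Y(t,u)=(t+1-s,u)$. The normal Jacobi fields along these lines are spanned by $\partial_{u^i}$ and $G(t)\partial_{u^i}$. For small $t$ we have $G(t)=(1-s)G(t-s)+sG(t+1-s)$, and therefore
$$Z_x\partial_{u^i}=\frac{G(t+1-s)-G(t)}{G(t+1-s)-G(t-s)}\,\partial_{u^i}=(1-s)\partial_{u^i},\qquad Z_x\partial_t=(1-s)\partial_t .$$
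So $S=(1-s)I$, and $\theta$ solves \eqref{PDE} with $\lambda=1-s$.

Theorem \ref{exist} now gives extremals for every $p\in[-\frac1n,\infty)$. The metric is flat on $\{f>0\}$. On $\{g>0\}$, the planes containing $\partial_t$ have curvature $-3\varepsilon^2/G'(t)^2\ne0$. Hence no homothety maps one of these sets to the other, even locally. The curvature assumption in Theorem \ref{sign} therefore cannot be dropped.
\end{example}

\section{Appendix: proof of Lemma \ref{means}}\label{s6}

(i) If $p=-\frac1N$, then $m=\min(a,b)$ and $m\mathcal E=(t_0a^{-1/N}+t_1b^{-1/N})^{-N}$, so the claim is clear. Let $p>-\frac1N$ and write $\lambda=\lambda_*$. Then $1-\lambda=s(b/m)^q$, and substitution gives
\begin{equation}\label{rewrite}
\mathcal E=\cM^p_{1-\lambda}\Big(\Big(\frac\lambda{t_0}\Big)^N,\Big(\frac{1-\lambda}{t_1}\Big)^N\Big),
\end{equation}
also for $p=0$ and $p=\infty$. Lowering the exponent to $-\frac1N$ turns the right-hand side into $(t_0+t_1)^{-N}$. This strictly decreases the mean unless its two arguments are equal.

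(ii) For $\tau,\nu\in(0,1)$ let $\mathcal D(\tau,\nu)=\tau\log\frac\tau\nu+(1-\tau)\log\frac{1-\tau}{1-\nu}$. Since $\partial_\tau^2\mathcal D\ge4$, we have Pinsker's inequality $\mathcal D(\tau,\nu)\ge2(\tau-\nu)^2$.

If $p\ge0$, lowering the exponent in \eqref{rewrite} to $0$ gives
$$\log\mathcal E\ge\sum_i\mathcal D(\lambda,\nu_i)\ge2\sum_i(\nu_i-\lambda)^2,$$
which is the claim.

If $p<0$, put $\vartheta=-np\in(0,1]$ and
$$F=\lambda^{1-\vartheta}t_0^\vartheta+(1-\lambda)^{1-\vartheta}t_1^\vartheta,\qquad\tau=\lambda^{1-\vartheta}t_0^\vartheta/F,$$
where $\lambda\in(0,1)$ is arbitrary if $\vartheta=1$. By \eqref{rewrite}, or by (i) when $\vartheta=1$, we have $\mathcal E\ge F^{-n/\vartheta}$. Moreover,
\begin{align*}
-\log F&=(1-\vartheta)\mathcal D(\tau,\lambda)+\frac\vartheta n\sum_i\mathcal D(\tau,\nu_i)\\
&\ge2(1-\vartheta)(\tau-\lambda)^2+2\vartheta(\tau-\bar\nu)^2+\frac{2\vartheta}n\sum_i(\nu_i-\bar\nu)^2 .
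\end{align*}
The first two terms add up to at least $2\vartheta(1-\vartheta)(\bar\nu-\lambda)^2$. Multiplying by $n/\vartheta$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BK} Z. M. Balogh, A. Krist\'aly, \emph{Equality in Borell-Brascamp-Lieb inequalities on curved spaces}, Adv. Math. 339 (2018), 453--494.

\bibitem{BB} P. Bernard, B. Buffoni, \emph{Optimal mass transportation and Mather theory}, J. Eur. Math. Soc. 9 (2007), 85--121.

\bibitem{Bo} C. Borell, \emph{Convex set functions in $d$-space}, Period. Math. Hungar. 6 (1975), 111--136.

\bibitem{BL} H. J. Brascamp, E. H. Lieb, \emph{On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{CMS} D. Cordero-Erausquin, R. J. McCann, M. Schmuckenschl\"ager, \emph{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math. 146 (2001), 219--257.

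\bibitem{Du} S. Dubuc, \emph{Crit\`eres de convexit\'e et in\'egalit\'es int\'egrales}, Ann. Inst. Fourier 27 (1977), 135--165.

\bibitem{Fa} O. Farooqui, \emph{A new proof of equality cases of the Brunn-Minkowski inequality on manifolds}, arXiv:2610.22517.

\bibitem{FG} A. Figalli, N. Gigli, \emph{Local semiconvexity of Kantorovich potentials on non-compact manifolds}, ESAIM Control Optim. Calc. Var. 17 (2011), 648--653.

\bibitem{FHT} A. Figalli, P. van Hintum, M. Tiba, \emph{Sharp quantitative stability for the Pr\'ekopa-Leindler and Borell-Brascamp-Lieb inequalities}, arXiv:2501.04656.

\bibitem{FMP} A. Figalli, F. Maggi, A. Pratelli, \emph{A refined Brunn-Minkowski inequality for convex sets}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 2511--2519.

\bibitem{ILS} K. Ishige, Q. Liu, P. Salani, \emph{A parabolic PDE-based approach to Borell-Brascamp-Lieb inequality}, arXiv:2405.16721.

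\bibitem{Mc} R. J. McCann, \emph{Existence and uniqueness of monotone measure-preserving maps}, Duke Math. J. 80 (1995), 309--323.

\bibitem{Ru} L. R\"uschendorf, \emph{On $c$-optimal random variables}, Statist. Probab. Lett. 27 (1996), 267--270.

\bibitem{St} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{Stu} K.-T. Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math. 196 (2006), 133--177.

\bibitem{Ta} Y. Tashiro, \emph{Complete Riemannian manifolds and some vector fields}, Trans. Amer. Math. Soc. 117 (1965), 251--275.

\bibitem{Vi} C. Villani, \emph{Optimal transport. Old and new}, Grundlehren Math. Wiss. 338, Springer, 2009.

\bibitem{Zh} R. Zhang, \emph{Rigidity of the Borell-Brascamp-Lieb inequality on weighted Riemannian manifolds}, preprint.

\end{thebibliography}
\end{document}
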